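\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\DPL}{\mathrm{DPL}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\allowdisplaybreaks[3]
\title{Diameter perfect Lee codes with arbitrary centre sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that for $n\ge3$ there is no diameter perfect Lee code in $\Z^n$
of minimum distance $d\ge79$, and that only finitely many pairs $(n,d)$ with
$n\ge3$ and $d\ge9$ can admit one. For $n\ge3$ we also show that distance six
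occurs exactly in dimensions $3$ and $11$, and that distance eight requires
an even dimension. No linearity or periodicity is assumed. The odd distances
form the Golomb--Welch conjecture, recently proved by Chen, Huang and Luo;
our contribution is the even distances. The proof rests on a variance
inequality for incidence structures on the boundary of a tile, and on the
fact that the mean defect seen from a boundary vector is almost independent
of its shape.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\|x\|=\sum_i|x_i|$ for the Lee norm on $\Z^n$, and put
$B_n(r)=\{x\in\Z^n:\|x\|\le r\}$. A \emph{double ball} of radius $r$ is a set
\[
 (c+B_n(r))\cup(c'+B_n(r)),\qquad \|c-c'\|=1.
\]
The largest size of a set of diameter $d-1$ is attained by a ball of radius
$r$ when $d=2r+1$, and by a double ball of radius $r$ when
$d=2r+2$~\cite{AB}. We denote this size by $W_d(n)$.
A \emph{diameter perfect Lee code}, or $\DPL(n,d)$ code, is a set of minimum
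distance at least $d$ that has exactly one point in each tile of some tiling
of $\Z^n$ by these extremal sets. Such a code exists if and only if such a
tiling does~\cite{HA}. For odd $d$ this is the existence question for perfect
Lee codes. For even $d$, the direction $c-c'$ may vary from tile to tile.

Golomb and Welch~\cite{GW} conjectured that there are no perfect Lee codes
with $n\ge3$ and $r\ge2$. Horak and Kim~\cite{HK} survey the first fifty
years of the problem, and Leung and Zhou~\cite{LZ} settled the lattice case
at radius two. Chen, Huang and Luo have now proved the conjecture for
lattices~\cite{CHL0} and for arbitrary centres~\cite[Theorem~1.1]{CHL}.
In the present language, no $\DPL(n,d)$ code exists for $n\ge3$ and odd
$d\ge5$.

Diameter perfect codes were introduced by Ahlswede, Aydinian and
Khachatrian~\cite{AAK}. In the Lee metric they exist when $n\le2$ or $d\le4$,
and Minkowski's packing of octahedra gives a $\DPL(3,6)$ code.
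Etzion~\cite{Etzion} asked whether other parameters occur. Horak and
AlBdaiwi~\cite{HA} stated the negative answer as a conjecture extending that
of Golomb and Welch. T.~Zhang and Ge~\cite{ZG} then found a $\DPL(11,6)$
code, and proved that $3$ and $11$ are the only dimensions $n\ge3$ with a
\emph{linear} code of distance six. The natural corrected conjecture is that
$(3,6)$ and $(11,6)$ are the only pairs with $n\ge3$ and $d\ge5$. As far as
we know, no even $d\ge6$ had been settled for arbitrary codes, and no even
$d\ge8$ for linear ones. We prove the following.

\begin{theorem}\label{thm:main}
There is an effectively computable absolute constant $n_0$ with the following
property. If $n\ge3$, $d\ge5$, and a $\DPL(n,d)$ code exists, then
\begin{enumerate}
\item $d=6$ and $n\in\{3,11\}$; or
\item $d=8$ and $n$ is even; or
\item $d$ is even, $10\le d\le78$, and $n\le n_0$.
\end{enumerate}
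\end{theorem}

Thus the corrected conjecture holds in every dimension for $d\le7$ and for
$d\ge79$, and it has at most finitely many counterexamples with $d\ne8$.
We quote the odd distances from~\cite{CHL} and prove the statement for even
$d$. The theorem falls short of the full conjecture: we know no example in
(ii) or (iii), but we have not excluded these cases.

The consequences drawn in~\cite{CHL} for packings and for cubature now extend
to even distances, and hence to cubature of odd degree.

\begin{corollary}\label{cor:main}
Let $(n,d)$ be excluded by Theorem~\ref{thm:main}.
\begin{enumerate}
\item For some $\varepsilon_{n,d}>0$, every subset of $\Z^n$ with minimum
distance at least $d$ has upper Banach density at most
$(1-\varepsilon_{n,d})/W_d(n)$.
\item Every lattice rule on $\mathbb R^n/\Z^n$ that is exact for all
frequencies in $B_n(d-1)$ has more than $W_d(n)$ nodes.
\end{enumerate}
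\end{corollary}

Indeed, the translates of one extremal set by the codewords are disjoint.
Since no tiling exists, compactness shows that every cube of a certain fixed
size contains an uncovered point. This gives (i), and (ii) is (i) for the
dual lattice of the rule.

Write $d=2k$. From~\cite{CHL} we take invariant averaging, the partition of
the coordinate directions among nearby centres, and the integer second moment
that leaves two residue classes, here $2n\equiv0,1\pmod k$. For odd $d$ the
last two classes are excluded in~\cite{CHL} because a certain average lies
strictly below the least value allowed by integrality. For even $d$ this gap
disappears. Lemma~\ref{lem:defect} shows that the average equals that least
value up to a very small error. We use this as a rigidity statement, and
contradict it by looking at rare vectors of larger defect. The error is small
enough because a variance inequality gives the cubic bound $2n\ge k^3/7$ for
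$k\ge40$. The incidence structures in that inequality, and their use for a
quadratic bound by rank, appear for odd $d$ in work of J.~Zhang and
Zhou~\cite{ZZ}. At distance six we use congruences modulo three and five in
the manner of~\cite{LZ,ZG,CHL}, replacing the steps of~\cite{ZG} that need a
finite group.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:geometry} proves
the dimension bounds and the defect estimate. Section~\ref{sec:small} treats
$d=6,8,10,12$, and Section~\ref{sec:large} treats even $d\ge14$.

\section{Preliminaries}\label{sec:prelim}
Until the final proof, $n\ge3$, $d=2k\ge6$,
\[
 N=2n,\qquad r=k-1,
\]
and $\Z^n$ is tiled by double balls of radius $r$. The parity of a point is
that of its norm. Each tile has one even centre. Let $\C$ be the set of these
\emph{centres}, let $f$ be its indicator, and put
$T=\{x\in B_n(r):\|x\|\equiv r\pmod2\}$.

\begin{lemma}\label{lem:mean}
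The sets $c+T$, $c\in\C$, partition the points of parity $r$. Distinct
centres are at distance at least $2k$. There is a positive
translation-invariant linear functional $\M$ on bounded functions such that
$\M(f)=1$ and each parity class has mean $|T|$.
\end{lemma}
\begin{proof}
A point of parity $r$ within distance $r$ of the odd centre of a tile is
within $r-1$ of it, hence within $r$ of the even centre $c$. So the tile
meets this parity class in $c+T$. Every even vector of norm at most $2r$ lies
in $T-T$, which gives the separation. An invariant mean on $\Z^n$ gives each
parity class the value $1/2$, and therefore gives $f$ the value $1/(2|T|)$.
Rescale it.
\end{proof}

A \emph{direction} is one of the $N$ vectors $\pm e_i$. Write $x\preceq w$,
and say that $x$ lies below $w$, if $\|w\|=\|x\|+\|w-x\|$. Let
$\mathcal S(x)$ be the set of directions below $x$, and put
\[
 s(x)=|\mathcal S(x)|,\qquad \delta(x)=\|x\|-s(x),\qquad
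 \mathcal P(x)=\{a:-a\notin\mathcal S(x)\},
\]
where $a$ runs over directions. We call $\delta(x)$ the \emph{defect}. The
\emph{type} of $x$ is the list of its nonzero absolute coordinates, and
$u(x)$ is the number of ones in that list. Note that
$u(x)\ge\|x\|-2\delta(x)$.

Let $S_m=\{x:\|x\|=m\}$, $\sigma_m=|S_m|$, and $U_i=2^i\binom ni$. The shell
$S_m$ has $\binom{m-1}jU_{m-j}$ vectors of defect $j$; for $m=k$ we call this
number $A_j$. Let $\nu_m(w)$ be the number of $x\in S_m$ below $w$. We quote
the following elementary counts.

\begin{lemma}[{\cite[Lemmas~2.3, 2.4 and~3.3]{CHL}}]\label{lem:shell}
One has $\sum_m\sigma_mz^m=((1+z)/(1-z))^n$. For $m\ge1$, with
$\sigma_{-1}=0$,
\begin{gather*}
 m\sigma_m=N\sigma_{m-1}+(m-2)\sigma_{m-2},\qquad
 \sigma_{m-1}\le m\sigma_m/N,\\
 \sum_{S_m}\delta=(m-1)\sigma_{m-1},\qquad
 \sum_{S_m}\delta(\delta-1)=(m-1)(m-2)\sigma_{m-2}.
\end{gather*}
For $m\ge0$, one has $\sum_{S_m}(N-s)=(m+1)\sigma_{m+1}-m\sigma_m$ and
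\[
 \Phi_m:=\sum_{S_m}\bigl((N-s)^2-N+2s\bigr)
 =(m+1)(m+2)\sigma_{m+2}-(m+1)(2m+1)\sigma_{m+1}+m^2\sigma_m.
\]
If $\|w\|=L$ and $0\le i\le\min(m,L-m)$, then
$\nu_m(w)\le\nu_i(w)\binom Lm/\binom Li$.
\end{lemma}

A \emph{block} at a centre $c$ is a vector $B\in S_{2k}$ with $c+B\in\C$.
A \emph{hole} is a point of parity $k$ at distance at least $k$ from every
centre. At a hole $z$, put
\[
 \mathcal F_z=\{z-c:c\in\C,\ \|z-c\|=k\},\qquad F=|\mathcal F_z|,\qquad
 Z=\sum_{x\in\mathcal F_z}\delta(x),
\]
and let $F_j$ count the members of $\mathcal F_z$ of defect $j$. An
expression in these statistics is extended by zero off the holes.

\begin{lemma}\label{lem:blocks}
At every centre, each $w\in S_{k+1}$ lies below exactly one block. For
$c\in\C$ and $x\in S_k$, the point $c+x$ is a hole, and the other members of
$\mathcal F_{c+x}$ are the vectors $x-B$ with $B$ a block above $x$. At every
hole, the sets $\mathcal S(x)$, $x\in\mathcal F_z$, partition the directions.
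In particular,
\begin{equation}\label{eq:hole}
 kF=N+Z.
\end{equation}
\end{lemma}
\begin{proof}
The point $c+w$ lies in $c+B+T$ for a unique centre $c+B\ne c$. Then
$2k\le\|B\|\le\|w\|+\|B-w\|\le2k$, so $B$ is a block above $w$. Conversely,
every block above $w$ gives a centre covering $c+w$. The second assertion
follows in the same way from separation and the triangle inequality. Finally,
for a hole $z$ and a direction $a$, a centre $c$ covers $z-a$ exactly when
$z-c\in\mathcal F_z$ and $a\preceq z-c$.
\end{proof}

For a quantity $\phi(w)$ attached to a centre $c$ and a vector $w$, let
$\bar\phi(w)$ be its average over the centres, taken with $\M(f\,\cdot\,)$,
and over the signed permutations of $w$. For $x\in S_k$, put
\[
 D(x)=\sum_{B\succeq x}\delta(B-x)=Z(c+x)-\delta(x).
\]
Here and below, $B$ runs over the blocks at $c$. Translation invariance gives
\begin{equation}\label{eq:transport}
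 \M(F_j)=A_j,\qquad \M(Z)=r\sigma_r,\qquad
 \M(F_jZ)=\sum_{x\in S_k,\ \delta(x)=j}(\bar D(x)+j).
\end{equation}
A point of parity $k$ that is not a hole is within $k-2$ of exactly one
centre. Hence the set of holes has mean
\begin{equation}\label{eq:h}
 h=\sigma_r-\sigma_{r-1}+\sigma_{r-2}-\dots=\sigma_r-\gamma,\qquad
 \text{where}\quad\sigma_{r-1}-\sigma_{r-2}\le\gamma\le\sigma_{r-1}.
\end{equation}

\section{Dimension bounds and defect averages}\label{sec:geometry}
We attach an incidence structure to each boundary vector and use it to bound
$N$ from below. We then estimate $\bar D$.

\subsection{Boundary incidence structures}
For a centre $c$ and a vector $w$, define
\[
 H(w)=\sum_{B\succeq w}\sum_i\max(|B_i-w_i|-2,0),\qquad
 \Pi(w)=\sum_{B\succeq w}\delta(B-w)\bigl(\delta(B-w)-1\bigr).
\]
Fix $c$ and $y\in S_r$, and put $j=\delta(y)$. The \emph{points} are the
$v=N-s(y)$ directions in $\mathcal P(y)$. Set $\epsilon_a=1$ if
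$a\in\mathcal S(y)$, and $\epsilon_a=0$ otherwise. The points with
$\epsilon_a=0$ form $n-s(y)$ opposite pairs. The \emph{lines} are the vectors
$L=B-y\in S_{k+1}$ with $B\succeq y$, and $a$ lies on $L$ if $a\preceq L$.

Apply Lemma~\ref{lem:blocks} to $y+a+b$. Two distinct points lie on exactly
one line unless they are opposite, in which case they lie on none. Also, each
point $a$ satisfies $2a\preceq L$ for exactly one line. Let $\deg a$ be the
number of lines through $a$, and put
\[
 X_a=D(y+a)-r,\qquad t_a=N+j+X_a,\qquad \eta=\frac{kH(y)+\Pi(y)}v.
\]

\begin{lemma}\label{lem:variance}
One has
\begin{equation}\label{eq:local}
 k\deg a=t_a-1+\epsilon_a,\qquad \sum_aX_a=kH(y)-\Pi(y).
\end{equation}
If $m$ is defined by $\sum_a(X_a-m)/t_a=0$, then
\begin{equation}\label{eq:variance}
 k\sum_a\frac{(X_a-m)^2}{t_a}\le(1+\eta)v,\qquad
 -\eta-\frac{1+\eta}k\le m\le\eta.
\end{equation}
\end{lemma}
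\begin{proof}
The hole $c+y+a$ has $F=\deg a+1$ and $Z=X_a+r+j+\epsilon_a$. So
\eqref{eq:hole} gives the first identity, and $t_a\ge k\deg a>0$. Since each
point is doubled on exactly one line,
\[
 \sum_{L\succeq a}\delta(L)=D(y+a)+1=X_a+k,\qquad \sum_L\delta(L)=v+H(y).
\]
Summing the first equation over $a$ gives
\[
 \sum_a(X_a+k)=\sum_L(k+1-\delta(L))\delta(L)=k(v+H(y))-\Pi(y),
\]
which is the second identity. Also
$\sum_L\delta(L)^2=v+H(y)+\Pi(y)\le(1+\eta)v$.

Put $\phi_a=(X_a-m)/t_a$, $\phi_L=\sum_{a\preceq L}\phi_a$, and
$Q=\sum_at_a\phi_a^2$. As $\sum_a\phi_a=0$,
\[
 \sum_L\phi_L^2=\sum_a(\deg a-1)\phi_a^2-\sum_{\epsilon_a=0}\phi_a\phi_{-a}
 \le\sum_a(\deg a)\phi_a^2\le\frac Qk,
\]
and
\[
 Q=\sum_a\phi_a(X_a-m)=\sum_a\phi_a(X_a+k)=\sum_L\delta(L)\phi_L.
\]
Cauchy--Schwarz yields $kQ\le(1+\eta)v$. Finally,
$Q=\sum_a\phi_at_a=\sum_aX_a-mv$ and $|\sum_aX_a|\le\eta v$. This gives the
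bounds on $m$.
\end{proof}

Counting lines gives a first bound on the dimension. The rank argument in
its proof is the even-distance form of the one in~\cite{ZZ}.

\begin{lemma}\label{lem:quadratic}
If $k\ge4$, then $n\ne3$. If $n>k\ge4$, or if $k\ge40$, then $N\ge k^2$.
\end{lemma}
\begin{proof}
Fix a centre, and let $\Lambda(y)\ge1$ be the number of lines at $y$. The map
$(y,B)\mapsto B-y$ is a bijection onto $S_{k+1}$, so
\begin{equation}\label{eq:lines}
 \sum_{y\in S_r}(\Lambda(y)-1)=\sigma_{k+1}-\sigma_{k-1}.
\end{equation}
Suppose $s(y)<n$, and choose one point on each axis. If these $n$ points are
collinear, replace one with $\epsilon_a=0$ by its opposite. They are then not
collinear, as $n-1\ge2$. By the de Bruijn--Erd\H os theorem~\cite{BE}, $n$
noncollinear points of a linear space determine at least $n$ lines. Thus
$\Lambda(y)\ge n$.

For $n=3$, one has $\sigma_m=4m^2+2$. The six vectors with $s(y)=1$ have
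$\Lambda(y)\ge4$, because the four nonopposite pairs on the other two axes
lie on different lines. So \eqref{eq:lines} gives $16k\ge24(k-2)+18$, whence
$k\le3$.

Next let $k\ge40$; we show that $n>k$. For $n=4$, one has
$\sigma_m=8m(m^2+2)/3$. The vectors with $s(y)=3$ give
$16(k^2+1)\ge96\binom{k-2}2$, which is false. For $5\le n\le k$, let
$\sigma'_m$ be the shell sizes in dimension $n-1$. They are nondecreasing, so
their recurrence gives $\sigma'_{m+1}/\sigma'_m\le1+(N-4)/k$ for $m\ge k-1$.
Since $\Lambda(y)-1\ge n-s(y)$, equation~\eqref{eq:lines} and the generating
function give
\[
 n\sigma'_{k-1}\le\sigma_{k+1}-\sigma_{k-1}
 =\sigma'_{k+1}+2\sigma'_k+\sigma'_{k-1}
 \le\Bigl(2+\frac{2n-4}k\Bigr)^2\sigma'_{k-1}.
\]
But $2+(2n-4)/k-\sqrt n$ is convex in $n$ and is negative at $n=5$ and at
$n=k$. This is a contradiction.

It remains to treat $n>k\ge4$. At every $y$ there are now at least two
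opposite pairs, and $v\ge7$. A point is joined by different lines to the two
members of an opposite pair on another axis, so every degree is at least two.
Opposite points cannot both have degree two, since the other $v-2$ points
would then lie in four intersections of pairs of lines. The Gram matrix of
the point rows of the incidence matrix is therefore the all-one matrix plus a
direct sum of positive definite blocks
\[
 (\deg a-1),\qquad
 \begin{pmatrix}\deg a-1&-1\\-1&\deg(-a)-1\end{pmatrix}.
\]
Hence $\Lambda(y)\ge v$, and summing gives
$\sigma_{k+1}\ge k\sigma_k-r\sigma_r$. By Lemma~\ref{lem:shell}, this implies
$(k^2+k-N)\sigma_k\le(k+2)r\sigma_r$, and then
$N(k^2+k-N)\le k^3+k^2-2k$. For $k+1\le N\le k^2-1$, the left side is at least
$k^3+k^2-k-1$. Thus $N\ge k^2$.
\end{proof}

\subsection{Block frequencies and the cubic bound}
For the rest of this section assume $N\ge18k$, and put
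\[
 \rho=\frac k{N-2k},\qquad \theta=\sqrt\rho\le\frac14,\qquad
 \kappa=\frac1{(1-\rho)^2}+\frac{k^2\rho^3}2.
\]
Note that $N\rho=k(1+2\rho)$. Let $\beta(w)$ be the number of blocks above
$w$, averaged over centres and signed permutations. It depends only on the
type of $w$, it equals one on $S_{k+1}$, and it is at most one on later
shells. Suppose $s(w)<n$, and let $e$ be a direction on an axis not used by
$w$. Counting the units of $B-w$ gives
\begin{equation}\label{eq:beta}
 (2k-\|w\|)\beta(w)=\sum_{i\ge1}\Bigl(\sum_{a\in\mathcal S(w)}\beta(w+ia)
 +(N-2s(w))\beta(w+ie)\Bigr).
\end{equation}
Thus $\beta(w+e)\le\rho\beta(w)$ when $\|w\|\ge k+1$ and $s(w)\le k$.
Removing unit coordinates one at a time, we obtain
\begin{equation}\label{eq:capacity}
 \beta(w)\le\rho^{\min(t,u(w))}\qquad(\|w\|=k+1+t,\ t\ge0,\ s(w)\le k+1).
\end{equation}

\begin{lemma}\label{lem:rare}
Let $\ell\in\{0,1\}$, $w\in S_{r+\ell}$, $s(w)\le r$, and $v=N-s(w)$.
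\begin{enumerate}
\item If $u(w)\ge7+\ell$, then $\bar H(w)\le\kappa v\rho^{1+\ell}$ and
$\bar\Pi(w)\le\kappa v\rho^{1+\ell}(2+N\rho)$.
\item If $u(w)\ge2+\ell$, then $\bar H(w)+\bar\Pi(w)=O_k(N^{-\ell})$.
\item If $k\ge40$, $\ell=0$, and $u(w)\ge7$, then $\bar\eta(w)<2.4k^2/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The defect of $L$ counts the pairs $(a,i)$ with $i\ge2$ and $ia\preceq L$.
Therefore, with $a,b\in\mathcal P(w)$,
\begin{align*}
 \bar H(w)&=\sum_a\sum_{t\ge1}\beta(w+(t+2)a),\\
 \bar\Pi(w)&=2\sum_a\sum_{t\ge1}t\,\beta(w+(t+2)a)
 +\sum_{a\ne\pm b}\ \sum_{t\ge2}\ \sum_{i=2}^t\beta(w+ia+(t+2-i)b).
\end{align*}
Each argument has norm $k+1+t+\ell$, and only $t<k$ contributes. In (i),
inequality~\eqref{eq:capacity} bounds each $\beta$ by
$\rho^{\ell+\min(t,5)}$. Now use
$\sum_{1\le t<k}t\rho^{\min(t,5)}\le\kappa\rho$ and
$\sum_{2\le t<k}(t-1)\rho^{\min(t,5)}\le\kappa\rho^2$.

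For (ii), consider the terms with $p\in\{1,2\}$ added directions, $q$ of which
lie in $\mathcal S(w)$. There are $O_k(N^{p-q})$ of them, and each is at most
$\rho^{p+\ell-q}$.

In (iii), Lemma~\ref{lem:quadratic} gives $\rho\le1/(k-2)$, so
$\kappa\le1.07$. By (i),
\[
 \bar\eta(w)\le\kappa\Bigl(2+\frac2k+2\rho\Bigr)(1+2\rho)\frac{k^2}N
 \le1.07\cdot2.103\cdot1.053\,\frac{k^2}N<2.4\,\frac{k^2}N.\qedhere
\]
\end{proof}

The residue of $X_a$ modulo $k$ depends on the defect of $y$, which we are
free to choose. Placing it near $k/2$ forces a large variance.

\begin{lemma}\label{lem:cubic}
If $k\ge40$, then $N\ge k^3/7$.
\end{lemma}
\begin{proof}
At least nine integers $\xi$ satisfy $|\xi-(k+1)/2|\le4.5$. For one of them,
$\xi\equiv1-N-j\pmod k$ with $0\le j\le k-9$. By Lemma~\ref{lem:rare}(iii),
there are a centre and a vector $y$ of type $(j+1,1^{k-2-j})$ with
$\eta\le2.4k^2/N\le2.4$. Lemma~\ref{lem:variance} gives $|m|\le2.5$ and
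$X_a\equiv\xi-\epsilon_a\pmod k$. Hence
\[
 (X_a-\xi+1)(X_a-\xi+k)\ge0
\]
at every point. Expand this in powers of $X_a-m$, divide by $t_a$, and sum.
By the definition of $m$, the linear term vanishes and
$\sum_a1/t_a=v/(N+j+m)$. Thus \eqref{eq:variance} gives
\[
 k(\xi-1-m)(k-\xi+m)\le(N+k)(1+\eta)\le N+2.4k^2+3.4k.
\]
The left side equals $k\bigl(r^2/4-(\xi-m-(k+1)/2)^2\bigr)\ge k(r^2/4-49)$.
It follows that $N\ge k(k^2/4-2.9k-52.2)$, and this is at least $k^3/7$ for
$k\ge40$.
\end{proof}

\subsection{Defect averages and remainder estimates}
Equation~\eqref{eq:beta} has the same form for all vectors of a given norm
and support size. We deduce that $\beta$ is nearly a function of these two
numbers, and that this forces $\bar D$ to be nearly constant.

\begin{lemma}\label{lem:defect}
For every $x\in S_k$, one has $|\bar D(x)-r|\le2kN(3\theta)^{u(x)}$.
Consequently,
\begin{equation}\label{eq:error}
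 \E:=\sum_{x\in S_k}|\bar D(x)-r|\le2kN(4\theta)^kU_k.
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega_t(u)$ be the maximum of $|\beta(w)-\beta(w')|$ over
$w,w'\in S_{k+1+t}$ with $s(w)=s(w')\le k+1$ and $u(w),u(w')\ge u$. An empty
maximum is zero. Put $\Omega_t(u)=\sum_{i\ge t}\omega_i(u)$. Then
$\omega_0=0$, $\omega_t=0$ for $t\ge k$, and $\omega_t(u)\le\theta^{2u}$ for
$t\ge u$ by \eqref{eq:capacity}. Solve \eqref{eq:beta} for $\beta(w+e)$, and
subtract the resulting formulas for two vectors of equal norm and support
size. This gives
\begin{equation}\label{eq:omega}
 \omega_{t+1}(u+1)\le\rho\,\omega_t(u)+\rho\,\Omega_{t+1}(u-1)
 +\Omega_{t+2}(u)\qquad(t\ge0,\ u\ge1).
\end{equation}
We claim that, for $0\le t\le u+1$,
\begin{equation}\label{eq:omegabound}
 \omega_t(u)\le k3^u\theta^{t+u-1},\qquad
 \Omega_t(u)\le k\bigl(\tfrac43\,3^u+1\bigr)\theta^{t+u-1}.
\end{equation}
For a given $u$, the second bound follows from the first. The terms with
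$i\le u+1$ form a geometric series, and there are at most $k$ further terms,
each at most $\theta^{2u}$. The first bound is clear for $t=0$ and for
$t\ge u$. For the other cases, use induction on $u$. If $1\le t+1\le u$, then
\eqref{eq:omega} gives
\[
 \omega_{t+1}(u+1)\le k\theta^{t+u+1}
 \bigl(3^u\mathbf1_{t\ge1}+\tfrac{16}9\,3^u+2\bigr).
\]
The bracket is at most $3^{u+1}$ for $u\ge2$. The same holds for $u=1$, where
$t=0$. This proves the claim.

Let $u=u(x)$, choose $a_0\in\mathcal S(x)$, and put $x'=x+a_0\in S_{k+1}$.
The definition of $D$ and equation~\eqref{eq:beta} at $x'$ give
\[
 \bar D(x)=\sum_{a\in\mathcal P(x)}\sum_{i\ge1}\beta(x+(i+1)a),\qquad
 r=\sum_{a\in\mathcal P(x)}\sum_{i\ge1}\beta(x'+ia).
\]
Corresponding arguments have equal norms and equal support sizes. If $u=0$,
the trivial bound $0\le\bar D(x)\le kN$ suffices. If $1\le u<k$, choose $a_0$
with $2a_0\preceq x$. Then
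$|\bar D(x)-r|\le N\Omega_1(u)+k\Omega_1(u-1)$. If $u=k$, the terms with $i=1$
and $a\notin\mathcal S(x)$ have the same type and cancel, so
$|\bar D(x)-r|\le N\Omega_2(k-1)+k\Omega_1(k-2)$. In both cases,
\eqref{eq:omegabound} and $k\le N\theta^2$ give the stated bound.

Finally, $A_j\le\binom rj\rho^jU_k$, and a vector of defect $j$ has
$\rho^j(3\theta)^{u(x)}\le3^{k-j}\theta^k$ because $u(x)\ge\max(k-2j,0)$.
Summing over $j$ proves \eqref{eq:error}.
\end{proof}

The last estimate of this section is the integer second moment
of~\cite[Section~3]{CHL}, written for holes.

\begin{lemma}\label{lem:remainder}
If $N\ge2k^2$ and $N\not\equiv0,1\pmod k$, then
$\M(Z(Z-k))\ge2r(r-1)\gamma$.
\end{lemma}
\begin{proof}
By \eqref{eq:hole}, $Z\equiv\zeta\pmod k$ for a fixed $\zeta$ with
$1\le\zeta\le r-1$. So $(Z-\zeta)(Z-\zeta-k)\ge0$. Taking means and using
\eqref{eq:transport} and \eqref{eq:h} gives
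\[
 \M(Z(Z-k))\ge\zeta\bigl((r-1-\zeta)h+2r\gamma\bigr).
\]
Now $h\ge(N/r-1)\gamma\ge2r\gamma$ and $\zeta(r-\zeta)\ge r-1$.
\end{proof}

\section{Congruences and small distances}\label{sec:small}
Distance six is settled by dilations and congruences. Distances eight, ten
and twelve are treated by counting pairs of vectors at a hole.

\subsection{The distance-six classification}
Let $k=3$ and $V=|T|=N^2/2+1$. This number is coprime to $10$. Define
$p_i\phi(z)=\sum_a\phi(z-ia)$, summed over all directions, and put
\[
 f_i=p_if,\qquad g_{ij}=p_ip_jf,\qquad g=g_{12},\qquad \lambda=\M(f_2f_4).
\]
Each $f_i$ and $g_{ij}$ lives on one parity class, and identities and means
below refer to that class. Thus $\M(1)=V$, $\M(f_i)=N$, and
$\M(g_{ij})=N^2$. The operators $p_i$ commute and are self-adjoint for $\M$.
For a prime $q$, they satisfy $p_i^q\equiv p_{qi}\pmod q$.

\begin{lemma}\label{lem:six}
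If $i,j$ are coprime to $V$, then $f_i\le1$, $ff_{2i}=0$, and
\begin{equation}\label{eq:square}
 p_i^2f=2+(N-2)f-f_{2i},\qquad
 \M(g_{ij}^2)=3N^2-4N+\M(f_{2i}f_{2j}).
\end{equation}
The last mean lies in $[0,N]$. Moreover, $f_2f_6=0$ and
\begin{align}
 p_1g&=2N-2+(N-2)(f_2-f)+f_4,\label{eq:pg}\\
 p_1^4f&=2N^2-2+(N-1)(N-2)f-2(N-2)f_2-f_4,\label{eq:fourth}\\
 g_{14}+f_5&\equiv2N(N^2-1)+(N-1)(N-2)f_1-2(N-2)g\pmod5.\label{eq:five}
\end{align}
\end{lemma}
\begin{proof}
We recall the standard dilation argument; compare~\cite[Corollary~25]{HK}.
Let $T^{[i]}$ denote convolution with the indicator of $iT$. For a prime
$q\nmid V$, one has $T^{[q]}f\equiv(T^{[1]})^qf=V^{q-1}\equiv1\pmod q$. So
$T^{[q]}f\ge1$, and equality holds because $T^{[1]}T^{[q]}f=V$. Iteration
gives $T^{[i]}f=1$.

Hence no two centres differ by $iw$ with $\|w\|\in\{2,4\}$. This gives
$f_i\le1$ and $ff_{2i}=0$, and for $i=2$ it gives $f_2f_6=0$. The first
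identity in \eqref{eq:square} follows from $p_i^2+p_{2i}=2T^{[i]}+N-2$, and
the second from $\M(g_{ij}^2)=\M(p_i^2f\cdot p_j^2f)$. Repeated substitution
gives \eqref{eq:pg} and \eqref{eq:fourth}. Applying $p_1$ to
\eqref{eq:fourth} gives \eqref{eq:five}.
\end{proof}

Let $\Theta\in\{0,\dots,4\}$ be the residue of the right side of
\eqref{eq:five}. Then
\begin{equation}\label{eq:theta}
 \Theta\le g_{14}+f_5,\qquad \M(\Theta)\le N^2+N.
\end{equation}
An odd point that is not a hole has $f_1=g=1$ and $f_3=0$; these points have
mean $N$. At a hole,
\[
 f_1=0,\qquad g=F_1+F_2,\qquad f_3=F_2,\qquad g+f_3=Z\equiv-N\pmod3.
\]
Over the holes, the means of $1$, $g$, $g^2$ and $f_3$ are therefore
\begin{equation}\label{eq:holemeans}
 V-N,\qquad N^2-N,\qquad 3N^2-5N+\lambda,\qquad N.
\end{equation}

\begin{lemma}\label{lem:eleven}
If $k=3$ and $3\nmid n$, then $n=11$.
\end{lemma}
\begin{proof}
Suppose $N\equiv2\pmod3$. Every hole has $g+f_3\equiv1\pmod3$, so
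$(g-1)(g-4)+2f_3\ge0$ there. By \eqref{eq:holemeans}, the mean of this
expression is $\lambda-2N+4<0$, a contradiction.

Thus $N\equiv1\pmod3$. On odd points, $g\ge1$, and $G=g+f_3+f_1-2$ is a
nonnegative multiple of three with mean $2N-2$. If $N=10$, the holes have
mean $41$, and those with $G>0$ have mean at most $6$. The remaining holes
have $g\in\{1,2\}$ and $\Theta\ge3$, while the other odd points have
$\Theta=1$. Then $\M(\Theta)\ge115$, contrary to \eqref{eq:theta}. So
$N\ge16$.

Call a hole \emph{full} if $f_3=N$. We claim that every other hole $z$ has
$g\le7$. By \eqref{eq:square} and \eqref{eq:pg},
\[
 p_1G=(N-3)f_2+f_4+g_{13},\qquad p_1g_{13}=p_3p_1^2f\le2N+(N-2)f_3.
\]
Every neighbour of $z$ has $g_{13}\ge f_3(z)$. Exactly $N-g(z)$ neighbours
have $f_2=0$, and these have $g_{13}\ge G(z)-1=f_3(z)+g(z)-3$. Summing over
the neighbours gives, at $z$,
\[
 (N-g)(g-3)\le2(N-f_3)=2(2F_1+3F_0)\le4(F_1+3F_0)=4(N-g).
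\]
Since $z$ is not full, $N-g>0$, and the claim follows.

Let $\tau$ be the mean of the set of full holes. Since $\M(f_3)=N$, one has
$\tau\le1$. Each neighbour $z+a$ of a full hole has $f_2=f_4=1$, because
$z\pm3a\in\C$. It determines $z$, because $f_2\le1$. Hence
$\lambda\ge\tau N$. A full hole has $g=N$ and $G=2N-2$, and elsewhere
$(g-1)(g-2)\le6G$. Therefore
\[
 N^2-4N+2+\tau N\le\M\bigl((g-1)(g-2)\bigr)
 \le\tau(N-1)(N-2)+12(1-\tau)(N-1).
\]
This says that $(1-\tau)(N^2-16N+14)\le0$, so $\tau=1$.

It follows that the centres $c$ for which some $c+3a$ is not full have mean
zero. Arbitrarily large cubes thus contain no such centre. Passing to a limit
of even translates of $\C$, we may assume that $c+3a+3b\in\C$ for all centres
$c$ and directions $a,b$. Then $\C$ is invariant under $3E$, where $E$ is the
lattice of even points. Reduction modulo three identifies $E/3E$ with
$\mathbb F_3^n$ and maps $T$ bijectively onto the Hamming ball of radius two.
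So $\C$ gives a perfect two-error-correcting ternary code. For $n\ge3$, such
a code exists only when $n=11$~\cite{Tiet}.
\end{proof}

\begin{lemma}\label{lem:three}
If $k=3$ and $3\mid n$, then $n=3$.
\end{lemma}
\begin{proof}
Now $3\nmid V$. We first show that $\lambda=0$. By \eqref{eq:fourth} and
\eqref{eq:square},
\[
 g_{13}\equiv1+2f+f_2-f_4\pmod3,\qquad
 \M\bigl((g_{13}-1)(g_{13}-4)\bigr)=4-4N.
\]
The product equals $4$ at a centre. It is at least $-2$ where $f_2+f_4=1$,
and the congruence makes it nonnegative elsewhere. Thus
$4-4N\ge4-2(2N-2\lambda)$, and $\lambda=0$.

At a hole, $3\mid g+f_3$ and $f_3\le1$, so $g(g-3)+2f_3\ge0$. By
\eqref{eq:holemeans}, this integer has mean zero. Outside a set of mean zero,
every hole therefore has $(g,f_3)\in\{(0,0),(2,1),(3,0)\}$. The first moments
and \eqref{eq:five} now give the following table for the odd points.
\[
\begin{array}{l|cccc}
 g&0&1&2&3\\\hline
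 \text{mean of the set}&N^2/6-N+1&N&N&N^2/3-N\\
 \Theta\text{ for }N\equiv1\pmod5&0&2&4&1\\
 \Theta\text{ for }N\equiv3\pmod5&3&3&4&2\\
 \Theta\text{ for }N\equiv4\pmod5&0&2&2&3
\end{array}
\]
Write $w=g_{14}$, so that $3N^2-4N\le\M(w^2)\le3N^2-3N$. We consider $N$
modulo five.

Let $N\equiv1$. Since $f_5\le1$, one has
$w(5-w)\le\Theta(5-\Theta)+4f_5$. Taking means gives
$2N^2+3N\le4N^2/3+10N$. Thus $N\le10$, and $N=6$.

Let $N\equiv3$. Then $\M(\Theta)=7N^2/6+2N+3$, contrary to \eqref{eq:theta}.

Let $N\equiv4$. Then $\M(\Theta)=N^2+N$, so $w+f_5=\Theta$ outside a set of
mean zero. We ignore such sets. Where $g=1$, we have $f_5=0$ because
$\M(wf_1)=\M(f_4\,p_1^2f)=2N$. Where $g=2$, we have $f_5=0$ because
$w\ge f_3+f_5$. So $f_5$ is supported where $g=3$, and
$\M(w^2)=4\cdot3N+9(N^2/3-2N)=3N^2-6N$. This is too small.

Let $N\equiv2$. Then $w+f_5\equiv2\pmod5$ everywhere, and $w=p_4f_1\le N$.
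Suppose $w(z)=N$, so that $f_1(z+4a)=1$ for all $a$. Then $z$ is a hole,
since $z=c+a$ would give $f_1(z-4a)=0$. Each $g(z+2a)$ is at least
$f_1(z+4a)=1$, while \eqref{eq:square} gives $p_2g(z)=2N-w(z)=N$. So every
$g(z+2a)$ equals one, and no $z+2a$ is a hole. This forces $g(z)=N$ and hence
$f_3(z)=N$, which is impossible. Thus $w\le N-1$, and $w=N-1$ requires
$f_5=1$. Consequently
\[
 (w-1)(w-2)\le(N-3)(w+f_5-2).
\]
Taking means gives $N^2-4N+2\le(N-3)(N-2)$, or $N\le4$, a contradiction.

Let $N\equiv0$, so $N\ge30$. At an even point with $f=f_2=f_4=f_6=0$,
Lemma~\ref{lem:six} gives
\[
 g_{24}=2N-p_2^3f\equiv0\pmod3,\qquad
 g_{15}\equiv p_1^6f\equiv1+g_{24}\pmod5.
\]
Hence $g_{15}\ge1+2g_{24}-g_{24}^2/3$ there. The right side never exceeds
four, and the other even points have mean at most $3N+1$. Therefore
\[
 N^2\ge V+2N^2-(N^2-N)-4(3N+1)=3N^2/2-11N-3,
\]
which is false for $N\ge30$.
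\end{proof}

\subsection{The distance-eight exclusion in odd dimensions}
For general $k$ and $2\le i\le k$, let $M_i$ count the pairs $(x,a)$ at a
hole with $x\in\mathcal F_z$ and $ia\preceq x$. Then $Z=\sum_{i\ge2}M_i$. By
Lemma~\ref{lem:blocks}, the contribution to $\M(M_iM_j)$ of two distinct
members of $\mathcal F_z$ is
\[
 \Psi_{ij}=\sum_{B,a,b}\nu_{k-i}(B-ia-jb)=\Psi_{ji}.
\]
The sum is over blocks and directions with $b\ne-a$ and $ia+jb\preceq B$, and
is averaged over the centres. For $i+j\le k+1$, the same lemma gives
$\sum_{B,a,b}\nu_{k+1-i-j}(B-ia-jb)=\Phi_{k+1-i-j}$. For $k\ge4$, the last
assertion of Lemma~\ref{lem:shell}, applied term by term, yields
\begin{equation}\label{eq:psi}
 \Psi_{22}\le\frac r{r-1}\Phi_{r-2},\qquad
 \Gamma:=\frac r{r-2}\Phi_{r-3}-\Psi_{23}\ge0.
\end{equation}

\begin{lemma}\label{lem:eight}
If $k=4$, then $n$ is even.
\end{lemma}
\begin{proof}
We first show that
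\begin{equation}\label{eq:psi4}
 \Psi_{22}+\Psi_{23}+\Psi_{24}\le\tfrac32\Phi_1+3\Phi_0+N
 =\tfrac12(3N^3-3N^2+5N).
\end{equation}
Here $\Psi_{24}$ counts the triples $(B,a,b)$ with $2a+4b\preceq B$. At most
$N$ of them have $a=b$. We charge each other triple to the slack in
\eqref{eq:psi}. Put $w=B-2a-2b\succeq2b$. If $w$ has type $(2,2)$, then
$\nu_2(w-b)=2$, so the term $(B,a,b)$ of $\Psi_{23}$ has slack one. Otherwise
$w$ has type $(2,1,1)$, $(3,1)$ or $(4)$, and
$\frac32\nu_1(w)-\nu_2(w)\ge\frac12$. The terms $(B,a,b)$ and $(B,b,a)$ of
$\Psi_{22}$ then have total slack at least one. They are not charged twice,
since that would require $B=4a+4b$. This proves \eqref{eq:psi4}.

Suppose $n$ is odd. Lemma~\ref{lem:quadratic} gives $N\ge18$. Every hole has
$Z\equiv2\pmod4$ and $M_2\le Z\le3M_2$, so $(Z-6)(M_2-2)\ge0$. Counting the
vectors of $S_4$ by type gives
\begin{align*}
 \M(ZM_2)&=3U_3+8U_2+3N+\Psi_{22}+\Psi_{23}+\Psi_{24}
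 \le2N^3-\tfrac12N^2+\tfrac32N,\\
 \M(M_2)&=3U_3+4U_2+N=\tfrac12N^3-N^2+N.
\end{align*}
Also $\M(Z)=N^3/2+N$ and $12h=2N^3-6N^2+16N-12$. Hence
\[
 0\le\M\bigl((Z-6)(M_2-2)\bigr)\le-\tfrac12(N^2-19N+24),
\]
which fails for $N\ge18$.
\end{proof}

\subsection{Distances ten and twelve}
\begin{lemma}\label{lem:ten}
If $k\in\{5,6\}$, then $n$ is bounded by an effectively computable constant.
\end{lemma}
\begin{proof}
Let $N$ be large, and write $\sigma=\sigma_{k-2}=U_{k-2}+O(N^{k-3})$. A vector
of norm at least six lies below $O(N^{k-5})$ blocks. So
$\Psi_{ij}=O(N^{k-3})$ for $i+j\ge6$. We have
$\M(Z(Z-k))=\sum_{S_k}\delta(\delta-k)+\sum_{i,j}\Psi_{ij}$. Thus
Lemma~\ref{lem:shell} and \eqref{eq:psi} give
\begin{equation}\label{eq:second}
\begin{aligned}
 \M(Z(Z-k))&\le r^2\sigma-2\Gamma+O(N^{k-3}),\\
 \Psi_{23}&=r(r-1)\sigma-\Gamma+O(N^{k-3}).
\end{aligned}
\end{equation}
Since $\gamma\sim\sigma$ and $r^2<2r(r-1)$, Lemma~\ref{lem:remainder} leaves
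only $N\equiv0,1\pmod k$.

Suppose $k\mid N$. Then $Z-kM_3$ is a multiple of $k$, so
\[
 0\le(Z-kM_3)(Z-kM_3-k)=Z(Z-k)-2kM_3(Z-k)+k^2M_3(M_3-1).
\]
Up to errors $O(N^{k-3})$, we have $\M(M_3)=(k-2)\sigma$ and
$\M(M_3(M_3-1))=0$. Also $\M(M_3Z)\ge2\M(M_3)+\Psi_{23}$. Taking means and
using \eqref{eq:second}, we find
\begin{equation}\label{eq:Gamma}
 2r\Gamma\ge\bigl(2k(k-2)-r^2\bigr)\sigma-O(N^{k-3}).
\end{equation}
The coefficient of $\sigma$ is $23$ for $k=6$ and $14$ for $k=5$.

For $k=6$, apply Lemma~\ref{lem:defect} to the $4U_4$ vectors of type
$(3,1^3)$. It gives $\sum_j\Psi_{3j}\ge(20-o(1))\sigma$. Hence
$\Gamma=o(\sigma)$, contrary to \eqref{eq:Gamma}.

For $k=5$, we have $\Gamma=\sum_{B,a,b}(2\nu_1-\nu_3)(B-2a-3b)$. Only
$O(N^2)$ blocks lie above a vector of norm six and support size at most two.
The other blocks in this sum have types $(3,2,1^5)$, $(3,2^2,1^3)$ and
$(3,2^3,1)$, and contribute $0$, $2$ and $3$ respectively. Let $\mu_1,\mu_2$
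be the mean numbers of blocks of the last two types. Counting the vectors of
types $(3,2,1)$ and $(2,2,2)$ below them gives $8\mu_1+9\mu_2\le6U_3$ and
$\mu_1+4\mu_2\le U_3$. Add twice the first inequality to $3/2$ times the
second. We obtain
\[
 8\Gamma=16\mu_1+24\mu_2+O(N^2)\le13.5\,\sigma+O(N^2),
\]
again contrary to \eqref{eq:Gamma}.

Suppose finally that $N\equiv1\pmod k$. Then $k=5$, and $G=Z-4$ is a
nonnegative multiple of five at every hole. We have $\M(G)=4\gamma=O(N^3)$.
On the other hand, $\M(F_1G)\sim4U_4$ by \eqref{eq:transport} and
Lemma~\ref{lem:defect}. Where $G>0$, one has $F_1\le G+4\le2G$. So
Cauchy--Schwarz gives $\M(F_1G)^2\le2\M(G)\M(F_1G^2)$, and $\M(F_1G^2)$ has
order at least $N^5$. We show that it is $O(N^4)$.

For $z\in\Z^n$, let $Y(z)$ count the pairs $(c',a)$ with $c'\in\C$,
$\|c'-z\|=6$, and $3a\preceq c'-z$. For $y$ of type $(1^4)$,
equation~\eqref{eq:local} gives
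\[
 \sum_{a\in\mathcal P(y)}G(c+y+a)=4+5H(y)-\Pi(y)\le4+20Y(c+y).
\]
Each vector of $S_5$ of defect one is such a $y+a$, and the points $c+y$ are
distinct. Hence $\M(F_1G^2)=O(N^4+\M(Y^2))$. The mean of $Y^2$ counts, per
centre $c_1$, the solutions of
\[
 c_1-3a-w_1=c_2-3b-w_2,\qquad c_2\in\C,\quad w_1,w_2\in S_3,\quad
 a\in\mathcal P(w_1),\quad b\in\mathcal P(w_2).
\]
There are $O(N^4)$ solutions with $c_2=c_1$. For the others, fix $a,b$. By
separation, $c_2$ is at distance four or six from $q=c_1-3a+3b$. At most one
centre is at distance four, and it admits $O(N)$ pairs $(w_1,w_2)$. At most
$\sigma_2$ centres are at distance six, since each covers a point of $q+S_2$,
and each admits $O(1)$ pairs. So $\M(Y^2)=O(N^4)$, a contradiction. All
implied constants are computable.
\end{proof}

\section{Exclusion of the larger distances}\label{sec:large}
We now test the estimate of Lemma~\ref{lem:defect} on vectors of a fixed
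defect $j$. The same argument serves in two ranges:
\begin{enumerate}
\item[(A)] $k\ge40$ and $j=9$;
\item[(B)] $7\le k<40$, $j=2$, and $N$ is sufficiently large.
\end{enumerate}
Assume one of these throughout the section. In (A), Lemma~\ref{lem:cubic}
gives
\begin{equation}\label{eq:rangeA}
 k^2/N\le0.175,\qquad \rho\le7.1/k^2,\qquad N\rho\le1.01k,\qquad
 \kappa\le1.01.
\end{equation}

\subsection{The error term and the intermediate remainders}
\begin{lemma}\label{lem:small-error}
One has $\E<\min(A_2/k,A_j/5)$ and $N\equiv0,1\pmod k$.
\end{lemma}
\begin{proof}
In (B), inequality~\eqref{eq:error} gives $\E=O(N^{k/2+1})$. The number $A_2$
has order $N^{k-2}$, and $k/2+1<k-2$. In (A), we have
$A_9\ge9!\binom r9\binom k9N^{-9}U_k$ and $(4\theta)^k\le(16\rho)^{20}$. Also
$256N\rho^2\le1840/k$ by \eqref{eq:rangeA}. Hence
\[
 \frac{\E}{A_9}\le\frac{2k(1840/k)^{10}}{9!\binom r9\binom k9}
 \le\frac{80\cdot46^{10}}{9!\binom{39}9\binom{40}9}
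 <\frac{4\cdot10^{18}}{2\cdot10^{22}}<\frac15.
\]
Moreover $A_{i+1}/A_i\le k\rho\le7.1/k$, so $A_9\le A_2/k$. This proves the
first assertion.

By \eqref{eq:transport} and Lemma~\ref{lem:shell},
\[
 \M(Z(Z-k))=\sum_{x\in S_k}\delta(x)\bigl(\delta(x)-1+\bar D(x)-r\bigr)
 \le r(r-1)\sigma_{r-1}+k\E.
\]
If $N\not\equiv0,1\pmod k$, then Lemma~\ref{lem:remainder} and \eqref{eq:h}
give
\[
 k\E\ge r(r-1)(\sigma_{r-1}-2\sigma_{r-2})\ge\binom r2\sigma_{r-1}\ge A_2,
\]
a contradiction.
\end{proof}

\subsection{The two remaining residue classes}
When $k\mid N$, almost every hole containing a vector of defect one has
$Z=k$. The excess seen from a vector of defect $j$ must then come from other
vectors of defect at least two, and there are too few of these.

\begin{lemma}\label{lem:zero}
One has $N\not\equiv0\pmod k$.
\end{lemma}
\begin{proof}
Otherwise $k\mid Z$ at every hole, and $F_1(Z-k)\ge0$. Let $Z'=Z-F_1$ be the
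total defect of the members of defect at least two. We claim that
\begin{equation}\label{eq:zero}
 F_j(Z-k)\le F_j(Z'-j)+F_1(Z-k).
\end{equation}
This is clear if $F_j=0$ or $Z=k$. Otherwise $Z\ge2k$, so $F_j\le Z/2\le Z-k$.
The claim then follows on multiplying $Z-k\le Z'-j+F_1$ by $F_j$.

At the hole $c+x$ with $\delta(x)=j$, one has $Z'-j\le\Pi(x)$. Taking means
in \eqref{eq:zero} and using \eqref{eq:transport} for the defects $1$ and $j$
gives
\[
 (j-1)A_j\le\sum_{x\in S_k,\ \delta(x)=j}\bar\Pi(x)+\E.
\]
These vectors have $u(x)\ge k-2j$, so Lemma~\ref{lem:rare} applies with
$\ell=1$. In (B), it gives $\bar\Pi(x)=O(1/N)$. In (A), together with
\eqref{eq:rangeA}, it gives
\[
 \bar\Pi(x)\le\kappa N\rho^2(2+N\rho)\le1.01\cdot1.01\cdot1.06\cdot7.1<7.7.
\]
In both ranges $\E\ge A_j/5$, contrary to Lemma~\ref{lem:small-error}.
\end{proof}

When $N\equiv1\pmod k$, almost every hole containing a vector of defect zero
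has $Z=r$. The excess is then concentrated on a few very large values, which
the variance inequality forbids.

\begin{lemma}\label{lem:one}
One has $N\not\equiv1\pmod k$.
\end{lemma}
\begin{proof}
Otherwise $G=Z-r\ge0$ at every hole, and $\M(F_0G)\le\E$ by
\eqref{eq:transport}. Fix a centre $c$ and a vector $y\in S_r$ of defect $j$.
In the following sums over $a\in\mathcal P(y)$, the statistics $F,F_0,G$ are
evaluated at the hole $c+y+a$. Put
\[
 R=\frac1v\sum_a\frac{F_0G}F.
\]
Suppose first that $\eta\le1$. In Lemma~\ref{lem:variance}, we then have
$X_a-m=G-(j+\epsilon_a+m)$ with $j+\epsilon_a+m\le j+2$. Hence
$(X_a-m)^2\ge G(G-2j-4)$. Moreover,
\[
 G\ge F-F_0-r,\qquad r+2j+4\le2k,\qquad t_a\le kF,\qquad N\le kF.
\]
It follows that
\[
 \frac{k(X_a-m)^2}{t_a}\ge\frac{G(F-F_0-2k)}F
 \ge\Bigl(1-\frac{2k^2}N\Bigr)G-\frac{F_0G}F.
\]
By \eqref{eq:local}, $\sum_aG\ge(j-\eta)v$. Summing over $a$ and applying
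\eqref{eq:variance} gives $R+2\eta\ge j(1-2k^2/N)-1$. Thus, whatever the
value of $\eta$,
\[
 R+2\eta\ge\min\bigl\{2,\ j(1-2k^2/N)-1\bigr\}.
\]
We average this, using $u(y)\ge r-2j$ and Lemma~\ref{lem:rare}. In (A), the
right side is $2$ and $\bar\eta(y)\le0.42$. In (B), the right side is
$1-o(1)$ and $\bar\eta(y)=O(1/N)$. In both ranges, $\bar R(y)\ge1/2$.

Sum $v\bar R(y)$ over the vectors $y\in S_r$ of defect $j$. Each $x\in S_k$
equals $y+a$ for at most $k$ pairs $(y,a)$, and each hole equals $c+x$ for
exactly $F$ pairs $(c,x)$. Therefore
\[
 \frac12\sum_yv\le\sum_yv\bar R(y)\le k\M(F_0G)\le k\E.
\]
Each $x\in S_k$ of defect $j$ arises from at least $k-2j$ pairs $(y,a)$, one
for each unit coordinate. So $\sum_yv\ge(k-2j)A_j$, and
$\E\ge(k-2j)A_j/(2k)\ge A_j/5$. This contradicts
Lemma~\ref{lem:small-error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Odd $d\ge5$ is excluded by~\cite[Theorem~1.1]{CHL}. Let $d=2k$, so that the
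code gives a tiling by double balls of radius $k-1$. For $k=3$,
Lemmas~\ref{lem:eleven} and~\ref{lem:three} give $n\in\{3,11\}$. For $k=4$,
Lemma~\ref{lem:eight} shows that $n$ is even. For $k=5,6$,
Lemma~\ref{lem:ten} bounds $n$.

Lemmas~\ref{lem:small-error}, \ref{lem:zero} and~\ref{lem:one} show that
neither (A) nor (B) can occur. The first conclusion excludes every $k\ge40$
in every dimension $n\ge3$. The second bounds $n$ effectively for each
$7\le k\le39$. Take $n_0$ to be the largest of these finitely many bounds.
\end{proof}

\end{document}
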